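# A short proof of the unique asymptotics of $SO(k)\times SO(n-k+1)$-symmetric ancient ovals of Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalopoulos, Du, Sesum and Zhao determined the asymptotics of $SO(k)\times SO(n-k+1)$-symmetric ancient ovals in the parabolic, intermediate and tip regions. We give a short proof of their theorem. It uses two explicit barriers, Liouville's theorem for the heat equation, one scalar ODE, and Hamilton's Harnack inequality. It needs no spectral decomposition, no Merle–Zaag alternative and no classification of $\kappa$-solutions.

## 1. Introduction

### The theorem

Let $2\le k\le n-2$, and put
$$p=k-1\ge1,\qquad m=n-k\ge2,\qquad \mu=2(m-1)\ge2 .$$
Let $(M^n,g(t))$ be a compact $\kappa$-solution, that is, a nonflat, $\kappa$-noncollapsed ancient Ricci flow with nonnegative curvature operator. As in [DDSZ, §2.1], the symmetry assumption is that
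$$g(t)=dz^2+F(z,t)^2g_{S^p}+G(z,t)^2g_{S^m},\qquad 0\le z\le d(t).\tag{1.1}$$
At $z=0$, $F$ is odd with $F_z=1$, and $G$ is even and positive. At the *tip* $z=d(t)$, $G$ is odd with $G_z=-1$, and $F$ is even and positive. The radial curves do not depend on $t$, but their arclength $z$ does.

We assume that the tangent flow at $-\infty$ is the shrinking cylinder $\mathbb R^k\times S^m(\sqrt{\mu|t|})$. We recall what this means ([Pe, §11.2], [MT, Ch. 9]). Let $l$ be the reduced distance from a fixed point $(q,t_0)$. For any $t_i\to-\infty$ there are points $x_i$ with $l(x_i,t_i)\le n/2$. A subsequence of $(M,|t_i|^{-1}g(t_i),x_i)$ converges smoothly to a gradient shrinking soliton, and $l(\cdot,t_i)$ converges locally uniformly to its potential. The assumption is that these limits are $\mathcal C=\mathbb R^k\times S^m(\sqrt\mu)$. When $p=m$, we label the spheres in (1.1) so that $G$ belongs to the spherical factor of $\mathcal C$; see Lemma 1.

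**Theorem** ([DDSZ, Theorem 1.5]). *The following hold as $t\to-\infty$.*

**(a) Parabolic region.** *In the variable $\xi=z/\sqrt{|t|}$,*
$$\frac{\log|t|}{|t|}\big(G^2-\mu|t|\big)\to-\frac\mu4(\xi^2-2k)\qquad\text{in }C^\infty_{\rm loc}([0,\infty)).$$

**(b) Intermediate region.** *In the variable $\sigma=z/\sqrt{|t|\log|t|}$,*
$$\frac{G^2}{|t|}\to\mu\Big(1-\frac{\sigma^2}4\Big)\qquad\text{in }C^\infty_{\rm loc}([0,2)).$$

**(c) Tip region.** *If $t_i\to-\infty$ and $x_i$ are tip points, then the flows rescaled by $R(x_i,t_i)$ around $(x_i,t_i)$ converge smoothly to $\mathbb R^{k-1}$ times the $(n-k+1)$-dimensional Bryant soliton. Moreover, $d(t)\sim2\sqrt{|t|\log|t|}$ and $R_{\rm tip}(t)\sim\log|t|/|t|$.*

Derivatives in (b) are taken in $\sigma$, which is stronger than taking them in $\xi$.

### Previous work

The proof in [DDSZ] follows the scheme of Angenent, Daskalopoulos and Sesum [ADS] for mean curvature flow (see also [DH]) and of Angenent, Brendle, Daskalopoulos and Sesum [ABDS] for three-dimensional Ricci flow. It has five stages:

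1. classify all pointed blowdowns, using the classification of noncompact $\kappa$-solutions in [BN];
2. localize, using Brendle's barriers built from singular steady solitons [Br];
3. prove a Merle–Zaag alternative for a coupled system in two weighted Hilbert spaces;
4. exclude the unstable mode, by an iteration based on heat kernel estimates;
5. analyze the neutral mode, and pass outward by barriers and characteristics.

More recently, Bamler and Lai [BL] obtained high-order expansions near the cylinder without any symmetry assumption. They construct a harmonic map heat flow gauge and apply their PDE–ODI principle. This gives a second, much more general, approach to (a).

### What is new

The contribution of this paper is the proof, which replaces the five stages by three observations.

* **The slope has no unstable mode.** The function $Q=-GG_z/z$ is nonnegative and solves a perturbed heat equation on $\mathbb R^{k+2}$. A barrier of the form "linear plus exponential" bounds it far from the origin. Liouville's theorem then shows that $Q$ is asymptotically constant in space, and one integration by parts gives an ODE for the constant (§3).
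* **The intermediate region is an earlier parabolic region.** At the scale $\sqrt{|t|\log|t|}$, the equation for $Q$ has bounded coefficients. So (b) follows from (a) by interior regularity (§4).
* **The length $d(t)$ is concave.** This follows from Hamilton's matrix Harnack inequality. Together with (b), it forces a Harnack expression to vanish on the limit at the tip. That identity integrates explicitly to the soliton equation (§5).

Several ideas have precedents. Choi and Haslhofer [CH] study slope functions in mean curvature flow. Lemma 2 plays the role of Brendle's barrier, and of the propagation of cylindrical regions in [BL]. The passage to dimension $k+2$ for the function $Y$ below appears in [DDSZ, Appendix C]. The running supremum in §3.3 is as in [ABDS]. Using a Harnack inequality to differentiate the asymptotics of $d$ goes back to [ADS]. We use no result of these papers.

### Standard tools

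Besides the maximum principle and Liouville's theorem (bounded ancient solutions of the heat equation on $\mathbb R^N$ are constant), we use four facts.

**(T1)** [Ha1] On a compact ancient flow with nonnegative curvature operator,
$$\partial_t\mathrm{Ric}+\mathrm{Ric}^2-\tfrac12\nabla^2R\ge0.$$
The left side is Hamilton's tensor $M_{ab}$. Taking the trace gives $\partial_tR\ge0$.

**(T2)** [Sh, Ha2] If $|\mathrm{Rm}|\le\Lambda$ on $M\times(-\infty,t]$, then $|\nabla^j\mathrm{Rm}|\le C_j\Lambda^{1+j/2}$ at time $t$. Complete pointed flows with uniformly bounded curvature that are uniformly noncollapsed subconverge smoothly.

**(T3)** [Bry], [C+, Ch. 1, §4] For $m\ge2$, the Bryant soliton is, up to scaling, the only complete nonflat rotationally symmetric steady gradient soliton on $\mathbb R^{m+1}$.

**(T4)** Let $\phi$ be a smooth solution of $\phi_t=\Delta\phi+b\cdot\nabla\phi+c\phi+h$ on $B_r\times[-T,0]$. Suppose that $\phi,b,c,h$ and their spatial derivatives up to order $j\ge0$ are bounded. Then on $B_{r'}\times[-T',0]$, for $r'<r$ and $T'<T$, the spatial derivatives of $\phi$ up to order $j+1$ and a space-time Hölder norm of $\phi$ are bounded in terms of these data. This is the interior $W^{2,1}_q$ estimate [Li, Ch. VII] for the differentiated equation, followed by Sobolev embedding.

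## 2. Preliminaries

The eigenvalues of the curvature operator of (1.1) are
$$K_F=-\frac{F_{zz}}F,\quad K_G=-\frac{G_{zz}}G,\quad \frac{1-F_z^2}{F^2}\ \ (\text{if }p\ge2),\quad\frac{1-G_z^2}{G^2},\quad-\frac{F_zG_z}{FG}.$$
Write $\rho=\mathrm{Ric}(\partial_z,\partial_z)=pK_F+mK_G$ and $v=-G_z/G$. Since $F$ and $G$ are concave,
$$0\le F_z\le1,\qquad -1\le G_z\le0,\qquad G(z)\ge\Big(1-\frac zd\Big)G(0).\tag{2.1}$$
Concavity and the identities $v_z=K_G+v^2$ and $(F_z/F)_z=-K_F-(F_z/F)^2$ also give
$$\int_0^z(K_G+v^2)=v\le\frac1{d-z},\qquad\int_z^dK_F\le\frac{F_z}F\le\frac1z.\tag{2.2}$$

We first express the assumption on the tangent flow in terms of $F$ and $G$.

**Lemma 1.** *After exchanging the two spheres if necessary when $p=m$, we have $d(t)/\sqrt{|t|}\to\infty$. Moreover, $F/\sqrt{|t|}\to\xi$ and $G/\sqrt{|t|}\to\sqrt\mu$ in $C^\infty_{\rm loc}$ as functions of $\xi$.*

*Proof.* Take a sequence $(M,|t_i|^{-1}g(t_i),x_i)\to\mathcal C$ as above, and measure everything in the rescaled metrics.

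Moving the base point $q$ changes $l$ by a bounded amount. Indeed, $M$ is compact and $R\ge0$, so the part of an $\mathcal L$-path over $[t_0-1,t_0]$ can be replaced at bounded cost. By symmetry, $l(\cdot,t_i)$ is therefore bounded on the whole orbit $O_i$ of $x_i$. This orbit is connected, and the potential $|x-x_0|^2/4+\text{const}$ of $\mathcal C$ is proper. Hence the orbits $O_i$ have bounded diameter.

After passing to a subsequence, exactly one of the two singular orbits stays at bounded distance from $O_i$. If both did, $\mathcal C$ would be compact. If neither did, $\mathcal C$ would have two ends, which is false since $k\ge2$.

Suppose this orbit is $\{z=0\}$. Each tube $\{\xi\le L\}$ then lies in a ball of bounded radius about $x_i$, so the curvature and its derivatives are bounded on it. By the equations $F''=-K_FF$ and $G''=-K_GG$, the functions $F$ and $G/G(0)$ subconverge smoothly. By (2.1), the second limit is $1$. The volume of $\{\xi\le1\}$ is bounded above and away from zero, so $G(0)$ is too. Thus $\mathcal C$ is isometric to a product
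$$(\mathbb R^k,d\xi^2+F_\infty^2g_{S^p})\times S^m(G_\infty).$$
The Ricci tensor of $\mathcal C$ has rank $m$ and nonzero eigenvalue $\frac12$. Hence $G_\infty^2=\mu$ and $F_\infty=\xi$.

If the orbit is $\{z=d\}$, the same argument shows that $\mathcal C$ is diffeomorphic to $S^p\times\mathbb R^{m+1}$. Then $p=m$, and the roles of the spheres are exchanged. The continuous function $\max F/\max G$ of $t$ tends to $\infty$ along sequences of the first kind and to $0$ along sequences of the second kind. So only one kind occurs. ∎

### Evolution equations

Our unknowns are the nonnegative functions
$$P=-GG_z,\qquad Q=\frac Pz,\qquad Y=\frac{1-F_z}{z^2}.$$
The coefficients of their equations involve $v=P/G^2$ and
$$\chi=\frac1z-\frac{F_z}F,\qquad\varphi=\frac1{z^2}-\frac{F_z^2}{F^2},\qquad\gamma=(p-1)\Big(\frac2{z^2}-\frac{F_z(1+F_z)}{F^2}\Big),$$
$$J=\int_0^z(p\varphi-mv^2).$$
By (2.2) and $F\le z$, we have $0\le\varphi\le2Y$.

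The functions $Q,Y,v/z,\chi/z,\varphi,\gamma,J/z$ are smooth and even on $(-d,d)$. We regard them as radial functions on a ball in $\mathbb R^{k+2}$, with Euclidean Laplacian $\Delta=\partial_z^2+\frac{k+1}z\partial_z$.

Let $D_t=\partial_t-(\int_0^z\rho)\,\partial_z$ be the time derivative at a fixed point of $M$. The Ricci flow equations are
$$(D_t-\Delta_{g})\log F=-\frac{p-1}{F^2},\qquad(D_t-\Delta_{g})\log G=-\frac{m-1}{G^2}.$$
Differentiation shows that $\int_0^z\rho=p\chi+mv+J$. Hence $D_t-\Delta_g=\partial_t-\partial_z^2-(\frac pz+J)\partial_z$ on radial functions, and
$$F_t=F_{zz}+\Big(\frac pz+J\Big)F_z-\frac{F_z^2+p-1}F,\qquad G_t=G_{zz}+\Big(\frac pz+J\Big)G_z-\frac{G_z^2+m-1}G.\tag{2.3}$$

Multiply the second equation by $-G$ and differentiate. Since $G_z^2=vP$, this gives
$$P_t=z\Delta Q+\big((J+2v)P\big)_z.\tag{2.4}$$
Expanding with $v_z=P_z/G^2+2v^2$ gives two equivalent forms:
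$$P_t=P_{zz}+\Big(\frac pz+J+4v\Big)P_z-p\frac{F_z^2}{F^2}P+(4-m)v^2P,\tag{2.5}$$
$$Q_t=\Delta Q+\frac{J+4v}z\,(zQ_z+Q)+\big(p\varphi+(4-m)v^2\big)Q.\tag{2.6}$$

Differentiating the first equation in (2.3), we find that $h=1-F_z$ satisfies
$$h_t=h_{zz}+\Big(\frac{p-2}z+J+2\chi\Big)h_z+\Big(\gamma-\frac{2(p-1)}{z^2}\Big)h+mF_zv^2 .$$
Substituting $h=z^2Y$ gives
$$Y_t=\Delta Y+\frac{J+2\chi}z\,(zY_z+2Y)+\gamma Y+mF_z\frac{Q^2}{G^4}.\tag{2.7}$$

## 3. The parabolic region

**Convention.** Through the end of Proposition 4, all quantities are computed for the metric $|t|^{-1}g(t)$, as functions of $\xi\in[0,\bar d(\tau)]$ and $\tau=-\log|t|$. Here $\bar d=d/\sqrt{|t|}$, and $\tau$ is always sufficiently negative. Equations (2.4)–(2.7) hold with $(\xi,\tau)$ in place of $(z,t)$, after adding to the right-hand sides of the equations for $P$, $Q$, $Y$ the terms
$$-\tfrac\xi2P_\xi+\tfrac12P,\qquad-\tfrac\xi2Q_\xi,\qquad-\tfrac\xi2Y_\xi-Y,$$
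respectively.

By Lemma 1, the functions $Q,Y,v/\xi,\chi/\xi,\varphi,\gamma,J/\xi$ tend to $0$ in $C^\infty_{\rm loc}$ as $\tau\to-\infty$. The functions $Y,\chi/\xi,\varphi,\gamma$ are also bounded above by $C\xi^{-2}$. In particular, $\sup\varphi\to0$ and $\int_0^{\bar d}\varphi\to0$. Using also (2.1) and (2.2), we have, uniformly on $[0,\bar d)$,
$$Y,\ \frac\chi\xi,\ \gamma,\ \frac J\xi\le o(1),\qquad-mv\le J\le1,\qquad P\le G(0)<\mu.\tag{3.1}$$

### 3.1. A bound on $Q$ propagates outward

**Lemma 2.** *For each $\varepsilon\in(0,\frac14]$ there are $L\ge1$, $a_0>0$ and $\tau_0$ with the following property. Suppose $\tau_1\le\tau_0$, $0<a\le a_0$, and*
$$Q(L,\tau)\le(1-\varepsilon)a\qquad\text{for all }\tau\le\tau_1.$$
*Put $r=\sqrt{(\mu-4\varepsilon)/a}$. Then for all $\tau\le\tau_1$,*
$$\bar d(\tau)>r,\qquad G^2\ge\varepsilon\ \text{ on }[0,r],\qquad Q\le a\ \text{ on }[L,r].$$

*Proof.* It suffices to prove the conclusion at $\tau=\tau_1$. We use (2.5), (3.1) and $v=P/G^2\le1/G$. They give $B=B(n,\varepsilon)\ge1$ such that, wherever $\xi\ge1$, $G^2\ge\varepsilon$ and $P_\xi\ge0$,
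$$P_\tau\le\mathcal N[P]:=P_{\xi\xi}+\Big(B-\frac\xi2\Big)P_\xi+\frac12P+BP^3.\tag{3.2}$$

Put $N=2\mu/\varepsilon$ and $r_1=\sqrt{(\mu-3\varepsilon)/a}$. On the triangle
$$\mathcal T=\{(\xi,\tau):\ \tau\le\tau_1,\ L\le\xi\le r_1+\tau-\tau_1\}$$
define
$$\Psi=a(\xi-10B)+E,\qquad E=\mu\,e^{N(\xi-r_1-\tau+\tau_1)}\le\mu .$$
For small $a$ we have $a^2r_1^3\le1$, so $\Psi^3\le4a+4\mu^2E$. Therefore
$$\mathcal N[\Psi]-\Psi_\tau\le a(B-5B+4B)+E\Big(N^2+\Big(B+1-\frac L2\Big)N+\frac12+4B\mu^2\Big).$$
Fix $L\ge10B/\varepsilon$ so large that the right side is negative. Then choose $\tau_0$ so that $\bar d>L$ and $G(L,\tau)^2\ge\mu-\varepsilon$ for $\tau\le\tau_0$. Take $a_0$ small enough that $r>L$.

If $(\xi,\tau)\in\mathcal T$ and $P\le\Psi$ on $[L,\xi]$ at time $\tau$, then
$$G(\xi,\tau)^2=G(L,\tau)^2-2\int_L^\xi P\ \ge\ \mu-\varepsilon-ar_1^2-\frac{2\mu}N=\varepsilon.\tag{3.3}$$

We claim that $P<\Psi$ on the compact set $\mathcal T\cap\{\xi\le\bar d(\tau)\}$. This holds on each part of its lateral boundary:

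* at $\xi=L$, because $P\le(1-\varepsilon)aL\le a(L-10B)$;
* on the slanted side, because $P<\mu=E$;
* at $\xi=\bar d$, because $P=0$.

If the claim fails, there is therefore a first time at which $P$ touches $\Psi$ from below, and it does so at an interior value of $\xi$. There $P_\xi=\Psi_\xi>0$, and $G^2\ge\varepsilon$ by (3.3). So (3.2) applies, and
$$\Psi_\tau\le P_\tau\le\mathcal N[P]\le\mathcal N[\Psi]<\Psi_\tau .$$
This contradiction proves the claim.

At time $\tau_1$, (3.3) now gives $\bar d>r_1$ and $G^2\ge\varepsilon$ on $[0,r_1]$. Finally, $r_1-r$ is a fixed positive multiple of $a^{-1/2}$. So for small $a$ we have $E\le\mu e^{-N(r_1-r)}\le10Ba$ on $[L,r]$, and hence $P\le a\xi$ there. ∎

Let $L_0$ be the constant $L$ for $\varepsilon=\frac14$, and define
$$\beta(\tau)=\sup\{Q(\xi,s):\ \xi\le L_0,\ s\le\tau\},\qquad r(\tau)=(2\beta(\tau))^{-1/2}.$$
Then $\beta\to0$ as $\tau\to-\infty$. Also $\beta>0$, since otherwise Lemma 2 would apply for all small $a$ and give $\bar d=\infty$. Lemma 2 with $a=2\beta(\tau)$ yields
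$$0\le Q(\xi,s)\le2\beta(\tau),\qquad G(\xi,s)\ge\tfrac12\qquad\text{for }\xi\le r(\tau),\ s\le\tau.\tag{3.4}$$

### 3.2. The profile $F$ enters only at second order

**Lemma 3.** *We have $Y\le C\beta^2(1+\xi^2)$ on $[0,\bar d]$. Consequently $|J|\le C\beta^2(\xi+\xi^3)$ on $[0,r(\tau)]$.*

*Proof.* Fix $\tau$, and write $\beta=\beta(\tau)$ and $r=r(\tau)$. For $\xi\ge r$ we have $Y\le\xi^{-2}\le4\beta^2\xi^2$ at all times. For $\xi\le r$ and times $s\le\tau$, (2.7) and (3.4) give $Y_s\le\mathcal AY+64m\beta^2$, where
$$\mathcal A=\Delta-\frac\xi2\partial_\xi-1+\frac{J+2\chi}\xi(\xi\partial_\xi+2)+\gamma .$$
Let $\psi=\xi^2+4(k+2)$. By (3.1),
$$\mathcal A\psi\le2(k+2)-\xi^2-\psi+o(1)\psi\le-\psi/4,$$
and $Y\le1\le\psi$. So for any $s_0<\tau$, the maximum principle on $B_r\times[s_0,\tau]$ gives
$$Y\le\big(256m\beta^2+e^{-(s-s_0)/4}\big)\psi .$$
Let $s_0\to-\infty$. The bound on $J$ follows from $0\le\varphi\le2Y$ and $0\le v\le8\beta\xi$. ∎

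### 3.3. The ODE

**Proposition 4.** *We have $|\tau|\,Q\to\mu/4$ in $C^\infty_{\rm loc}$, and $\beta\le C/|\tau|$.*

*Proof.* Let $\omega=c_k\xi^ke^{-\xi^2/4}$, with $c_k$ chosen so that $\int_0^\infty\xi\omega\,d\xi=1$. Set
$$\alpha(\tau)=\int_0^{\bar d(\tau)}P\,\omega\,d\xi>0.$$
The integral of a bounded function against $\omega$ or $\omega'$ over $\xi\ge r(\tau)$ is $O(e^{-r^2/8})=o(\beta^2)$. Likewise $\omega(\bar d)=o(\beta^2)$.

*Step 1: $Q=\alpha+o(\beta)$ in $C^\infty_{\rm loc}$.* Let $\tau_i\to-\infty$. By (3.4), (2.6) and (T4), the functions $Q(\cdot,\tau_i+s)/\beta(\tau_i)$ subconverge, with all spatial derivatives, to a bounded solution of
$$w_s=\Delta w-\tfrac12x\cdot\nabla w\qquad\text{on }\mathbb R^{k+2}\times(-\infty,0].$$
Then $w(x/\sqrt{-t},-\log(-t))$ is a bounded ancient solution of the heat equation. So $w$ is a constant. By dominated convergence, $\alpha(\tau_i)/\beta(\tau_i)$ tends to the same constant. This proves Step 1.

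*Step 2: $\alpha'=\frac4\mu\alpha^2+o(\beta^2)$.* The rescaled form of (2.4) can be written as
$$\omega P_\tau=(\xi\omega Q_\xi)_\xi+\omega\,\big((J+2v)P\big)_\xi .$$
At $\xi=\bar d$ we have $P=0$ and $\xi Q_\xi=-1$. The function $(J+2v)P$ is uniformly bounded, by (3.1) and $vP=G_\xi^2\le1$. Integrating by parts therefore gives
$$\alpha'=-\int_0^{r(\tau)}(J+2v)P\,\omega'\,d\xi+o(\beta^2).$$
By Lemma 3 and (3.4), the term $JP$ contributes $O(\beta^3)$. The term $2vP=2\xi^2Q^2/G^2$ is at most $C\beta^2\xi^2$. By Step 1, it equals $\frac2\mu\alpha^2\xi^2+o(\beta^2)$ locally uniformly. Since $-\int_0^\infty\xi^2\omega'=2$, dominated convergence proves Step 2.

*Step 3.* By Step 1, $\alpha\to0$ and $\beta(\tau)\le2\sup_{s\le\tau}\alpha(s)$. Since $\alpha>0$, this supremum is attained at some $s\le\tau$. There $\beta(s)\le2\alpha(s)$, so $\alpha'(s)>0$ by Step 2. This forces $s=\tau$.

Hence $\beta\le2\alpha$, and Step 2 becomes $(1/\alpha)'=-4/\mu+o(1)$. Thus $\alpha\sim\mu/(4|\tau|)$, and Step 1 completes the proof. ∎

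*Proof of (a).* We return to the unscaled flow; note that $Q$ is scale invariant. At $z=0$, equation (2.3) reads
$$\frac d{dt}G(0,t)^2=-\mu-2kQ(0,t)=-\mu-\frac{k\mu+o(1)}{2\log|t|}.$$
Integration gives
$$G(0,t)^2=\mu|t|+\frac{(k\mu+o(1))|t|}{2\log|t|}.$$
Now (a) follows from Proposition 4 and the identity
$$G(z,t)^2=G(0,t)^2-2\int_0^zz'\,Q(z',t)\,dz'.\tag{3.5}$$
∎

## 4. The intermediate region

Fix $\sigma_0<2$, and choose $\varepsilon\in(0,\frac14]$ with $4(1-2\varepsilon)(1-4\varepsilon/\mu)\ge\sigma_0^2$. By Proposition 4, for very negative $\tau_1$ we may apply Lemma 2 with
$$a=\frac{\mu}{4(1-2\varepsilon)|\tau_1|}.$$
Then $r\ge\sigma_0\sqrt{|\tau_1|}$. Together with Proposition 4 and Lemma 3, this gives the following bounds for the unscaled flow:
$$Q\le\frac C{\log|t|},\qquad G^2\ge\varepsilon|t|,\qquad Y\le\frac C{|t|\log|t|}\qquad\text{for }z\le\sigma_0\sqrt{|t|\log|t|}.\tag{4.1}$$

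Given a very negative $t_1$, put $\lambda^2=|t_1|\log|t_1|$ and $\eta=1/\log|t_1|$. We now compute all quantities for the Ricci flow
$$\lambda^{-2}g(t_1+\lambda^2s),\qquad s\in[-1,0].$$
Its radial coordinate is $\sigma=|x|$, where $x\in\mathbb R^{k+2}$. By (4.1), the functions
$$\hat Q=Q/\eta,\qquad Y,\qquad\Gamma=\eta/G^2$$
are bounded on $B_{\sigma_0}\times[-1,0]$, independently of $t_1$. So is $\sigma/F$, because $F$ is nondecreasing and $F_\sigma\ge1-C\sigma^2$.

**Claim.** *If $\hat Q$ and $Y$ are bounded in $C^j$ on a ball $B_{\sigma'}\subset B_{\sigma_0}$, then so are all coefficients and the source term in (2.6) and (2.7).*

Indeed, $\nabla\Gamma=2\Gamma^2\hat Q\,x$. So $\Gamma$ and $v/\sigma=Q/G^2=\Gamma\hat Q$ are bounded in $C^j$. Next,
$$F_\sigma=1-\sigma^2Y,\qquad\frac F\sigma=1-\sigma^2\bar Y,\qquad\text{where }\ \bar Y(x)=\int_0^1\theta^2Y(\theta x)\,d\theta .$$
So $\bar Y$ and $\sigma/F$ are bounded in $C^j$. Substituting these formulas shows that $\chi/\sigma$, $\varphi$ and $\gamma$ are polynomials in $\sigma^2$, $Y$, $\bar Y$ and $\sigma/F$. Finally, $J/\sigma=\int_0^1(p\varphi-mv^2)(\theta x)\,d\theta$. This proves the claim.

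Apply the claim and (T4) inductively to $\hat Q$ and $Y$. For each $\sigma_1<\sigma_0$, the functions $\hat Q$ are then equicontinuous on $B_{\sigma_1}\times[-\frac12,0]$. All their spatial derivatives are bounded there, independently of $t_1$.

Now fix $s<0$ and let $t_1\to-\infty$. The time $t=t_1+\lambda^2s$ satisfies $\log|t|\sim\log|t_1|$. At that time the ball $B_{\sigma_1}$ lies in the parabolic region $\xi\le2|s|^{-1/2}$. So $\hat Q(\cdot,s)\to\mu/4$ by Proposition 4. By equicontinuity this holds also at $s=0$, and by the derivative bounds it holds in $C^\infty(B_{\sigma_1})$.

For the unscaled flow, (3.5) now gives
$$\frac{G(\lambda\sigma,t_1)^2}{|t_1|}=\frac{G(0,t_1)^2}{|t_1|}-2\int_0^\sigma\sigma'\hat Q(\sigma',0)\,d\sigma'\ \longrightarrow\ \mu-\frac\mu4\sigma^2$$
in $C^\infty([0,\sigma_1])$. Since $\sigma_1<2$ is arbitrary, this proves (b). ∎

In particular, $\liminf d(t_1)/\lambda\ge2$. For each $\sigma\in(0,2)$, (b) and the last inequality in (2.1) give
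$$\limsup \frac{d(t_1)}\lambda\le\frac{\sigma}{1-\sqrt{1-\sigma^2/4}}.$$
Letting $\sigma\to2$, we obtain
$$d(t)\sim2\sqrt{|t|\log|t|}.\tag{4.2}$$

## 5. The tip region

We work with the unscaled flow, and put
$$V(t)=-d'(t)=\int_0^d\rho\,dz.$$

**Step 1: $V$ is nondecreasing, and $V\sim\sqrt{\log|t|/|t|}$.** The length element satisfies $D_t(dz)=-\rho\,dz$. Evaluating (T1) on the unit vector $\partial_z$ therefore gives
$$H:=D_t\rho-\rho^2-\tfrac12R_{zz}\ge0.$$
By symmetry, $R_z=0$ at $z=0$ and at $z=d$. Hence
$$V'=\int_0^d(D_t\rho-\rho^2)\,dz=\int_0^dH\,dz\ge0.\tag{5.1}$$
It follows that, for $0<\delta<1$,
$$\frac{d((1+\delta)t)-d(t)}{\delta|t|}\le V(t)\le\frac{d(t)-d((1-\delta)t)}{\delta|t|}.$$
Insert (4.2), let $t\to-\infty$, and then let $\delta\to0$.

**Step 2: $R\le CV^2$.** At a fixed time let $\Lambda=\max R$ and $K=\max\rho$. Then $K_F,K_G\le K$, and
$$1-G_z^2=\int_z^d2K_G\,G|G_z|\le KG^2.$$
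Similarly, $1-F_z^2\le KF^2$. For $z\le d/2$ we have $|G_z|\le KzG(0)\le2KzG$. By (2.2), this gives $-F_zG_z/(FG)\le2K$. The same bound holds for $z\ge d/2$, by exchanging the roles of $F$ and $G$. Thus $\Lambda\le CK$.

By (T1) and (T2), $|\rho_z|\le C\Lambda^{3/2}$. Also $d\ge G(0)\ge\Lambda^{-1/2}$, because $G(0)^{-2}$ is a sectional curvature. So $\rho\ge c\Lambda$ on an interval of length $c\Lambda^{-1/2}$, for some $c=c(n)>0$. Hence $V\ge c^2\Lambda^{1/2}$.

**Step 3: the limit.** Let $t_i\to-\infty$ and $V_i=V(t_i)$. Consider the flows $V_i^2g(t_i+s/V_i^2)$, based at tip points $x_i$. Since $|t_i|V_i^2\to\infty$, Step 1 gives
$$V(t_i+s/V_i^2)/V_i\to1\qquad\text{locally uniformly in }s\in\mathbb R.\tag{5.2}$$
By Step 2 and (T2), a subsequence converges smoothly to a complete eternal flow.

Within distance $O(1/V)$ of the tip, Lemma 1 and (2.2) give
$$VF\ge VF(\sqrt{|t|},t)\to\infty,\qquad 0\le \frac{F_z}F\le\frac1z=o(V).$$
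So the factor $F^2g_{S^p}$ converges to an unwarped flat factor. The limit is therefore
$$\mathbb R^p\times\big(\mathbb R^{m+1},\ dy^2+G(y,s)^2g_{S^m}\big),$$
where $y$ is the distance from the tip and $G_y\ge0$. We claim that on this limit
$$H\equiv0,\qquad\int_0^\infty\rho\,dy=1.\tag{5.3}$$

The first identity follows from $H\ge0$, (5.1) and (5.2). For the second, we check that no part of $\int\rho$ escapes to infinity. By Lemma 1 and (2.2),
$$\int_0^dK_F\le\int_0^{\sqrt{|t|}}K_F+|t|^{-1/2}=O(|t|^{-1/2})=o(V).$$
By (2.2) again, $\int_0^{d-D/V}K_G\le V/D$ for every fixed $D>0$. Letting $D\to\infty$ proves (5.3).

**Step 4: $H\equiv0$ gives the soliton equation.** On the limit put $X=\int_0^y\rho$, so that $D_s=\partial_s-X\partial_y$. The Ricci flow equation reads
$$u:=\partial_sG=G_{yy}-(m-1)\frac{1-G_y^2}G+XG_y .$$
Here $\rho=-mG_{yy}/G$ and $R=2\rho+m(m-1)(1-G_y^2)/G^2$. Differentiating $R$ and $u$ in $y$ gives
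$$\tfrac12R_y+X\rho=-\frac mG\Big[G_{yyy}+(m-2)\frac{G_yG_{yy}}G+(m-1)\frac{(1-G_y^2)G_y}{G^2}+XG_{yy}\Big]=-\frac{m\,u_y}G.\tag{5.4}$$
Since $\partial_s\rho=-m\,u_{yy}/G+m\,G_{yy}u/G^2$, we obtain
$$0=H=\partial_s\rho-\big(\tfrac12R_y+X\rho\big)_y=\frac m{G^2}\big(G_{yy}u-G_yu_y\big).$$

So at each time $u/G_y$ is constant on the maximal interval $[0,y_0)$ on which $G_y>0$. The constant is zero, because $u=0$ at $y=0$. Suppose $y_0$ were finite. Then $G_y\ge0$ would have a zero minimum at $y_0$, so $G_y=G_{yy}=0$ there. This would give $u(y_0)=-(m-1)/G\ne0$, contradicting continuity. Hence $u\equiv0$.

The equations $X_y=\rho$ and $u=0$ are the radial and spherical components of $\mathrm{Ric}=\nabla^2f$, where $f_y=X$. The factor $\mathbb R^{m+1}$ is therefore a complete rotationally symmetric steady gradient soliton. It is nonflat by (5.3), so it is the Bryant soliton by (T3).

It remains to fix the scale. By (5.4), $R+X^2$ is constant. By (5.3), $X\to1$ as $y\to\infty$. The equation $u=0$ and concavity give
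$$R=\rho+mXG_y/G\le\rho+m/y,$$
so $\liminf_{y\to\infty}R=0$. Hence $R+X^2\equiv1$, and $R=1$ at the tip.

Thus $R(x_i,t_i)/V_i^2\to1$, and rescaling by $R(x_i,t_i)$ gives the same limit. The limit does not depend on the subsequence, so the whole sequence converges. Together with Step 1 and (4.2), this proves (c) and completes the proof of the theorem. ∎

**Remark.** For completeness we recall why $G$ determines $F$ [DDSZ, Theorem 1.6]; here the argument is theirs. The strong maximum principle for (2.6) gives $G_z<0$ for $z>0$. By (2.3),
$$\Phi:=\frac{G_t-G_{zz}+(m-1)(1-G_z^2)/G}{G_z}=\frac pz+J+mv.$$
Differentiation gives $p(F_z/F)^2=-\Phi_z-mG_{zz}/G$. Since $F_z\ge0$ and $F/z\to1$ as $z\to0$, this determines $F$.
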